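\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Entropy, dimension and the spreading of small balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
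We determine how long a non-conformal expanding map takes to spread a small ball over the phase space. Consider a $C^{1+\al}$ expanding map in dimension $d$, and let $h$ be the entropy of its absolutely continuous invariant measure. Unless some continuous invariant subbundle is expanded faster than the average, a typical ball of radius $r$ equidistributes in total variation abruptly at time $(d/h)\log(1/r)$, and the $n$th preimages of every point equidistribute down to the optimal scale $e^{-nh/d+o(n)}$. The exceptional maps form a meagre set. We deduce estimates for minimal hitting and return times of balls, and an exact law for the loss of information by conservative endomorphisms. The main tool is a Lasota--Yorke inequality for relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

Recurrence is one of the most direct ways of observing the entropy of a dynamical system. Return times of typical points to cylinders grow exponentially at a rate equal to the entropy \cite{OW93}, and the same is true for dynamical balls \cite{DW04,Va09}. Under positive entropy and specification, the first time at which one of these sets meets itself is asymptotic to its length \cite{STV02,ACS03,Va09}. Cylinders and dynamical balls, however, are shaped by the dynamics. Ordinary balls are not, and much less is known about them when different directions are expanded at different rates.

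Given a map $f$ and sets $A,A'$, define the \emph{minimal hitting time} and the \emph{minimal return time} by
$$
S(A,A')=\inf\{k\ge 1: f^k(A)\cap A'\neq\emptyset\},\qquad S(A)=S(A,A).
$$
Let $\underline S(x)$ and $\overline S(x)$ be the lower and upper limits of $S(B(x,r))/\log(1/r)$ as $r\to0$. Consider an ergodic measure with entropy $h>0$ and Lyapunov exponents $0<\la_1\le\dots\le\la_d$. Saussol, Troubetzkoy and Vaienti \cite{STV03} and Varandas \cite[Theorem C]{Va09} proved, using specification for the upper bound, that
\begin{equation}\label{eq.known}
1/\la_d\le \underline S(x)\le\overline S(x)\le 1/\la_1
\quad\text{almost everywhere.}
\end{equation}
The two bounds correspond to the times at which the image of the ball becomes macroscopic in one direction and in all directions. In between, the image is a thin sheet that winds around the manifold. If the measure is absolutely continuous, the volume of the sheet, counted with multiplicity, is about $r^de^{nh}$. So it could fill the space as early as
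\begin{equation}\label{eq.law}
n=\frac dh\,\log\frac1r,
\end{equation}
but only if it overlaps itself essentially as little as possible.

The time \eqref{eq.law} is the predictability horizon that appears in the heuristic arguments of Shaw \cite{Sh81} and Farmer \cite{Fa82}: a measurement gives $d\log(1/r)$ units of information, and they are lost at rate $h$. In \cite{STV03} it is shown to be the minimal return time for a linear endomorphism of the two-torus whose eigendirections have golden mean slope. The authors expect this mechanism to be common among toral automorphisms, and they conjecture that dimension over entropy is a general lower bound for $\underline S$. Fannjiang and Wo{\l}owski \cite{FW03} found the same ratio, computed on irreducible blocks, in the dissipation time of toral automorphisms. Both proofs are arithmetic. For nonlinear maps the estimates of \cite{FNW04} give the order $\log(1/r)$ but not the constant. Some hypothesis is needed, since \eqref{eq.law} fails for the product of two circle maps with different exponents.

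Our purpose is to prove the law \eqref{eq.law} for the equidistribution of balls under nonlinear expanding maps in every dimension. We show that the only possible obstruction is a continuous invariant subbundle whose mean Lyapunov exponent exceeds $h/d$. Every other expanding map spreads small balls as fast as a conformal map with the same entropy. We assume no domination, bunching, or simplicity of the spectrum.

The proof follows the preimages of a point. At each scale we measure their relative entropy with respect to the invariant measure, and we add these quantities with an exponential weight. The sum behaves like a negative Sobolev norm and satisfies an inequality of Lasota--Yorke type. Unlike a Sobolev norm of small order, it is finite for a Dirac mass. Its rate of contraction is governed by the mean of the logarithmic strain tensor over the inverse branches. In the absence of fast subbundles, we construct a Riemannian metric that makes this mean almost isotropic.

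Several ingredients have predecessors. Averaging over inverse branches to bound the transfer operator on Sobolev spaces is the idea behind Tsujii's virtually expanding maps \cite{Ts22}. The comparison of ellipsoids with balls is a form of the subcritical multislicing of B\'enard and He \cite{BH24}, whose relation to Brascamp--Lieb inequalities is developed in \cite{BH25,Li25}. Our Gaussian version uses Fisher information, as in \cite{CC09}. The subspace condition and the maximizing subbundle follow \cite{BCCT08,HN75}, and the choice of inner product follows \cite{KLM09}. To our knowledge, the entropy inequality for the dynamics and the sharp rate that it yields are new.

We do not obtain the exact value of $\underline S$ and $\overline S$. In the return of a ball to itself, source and target are correlated, and our method loses a factor smaller than two. The resulting upper bound still improves on \eqref{eq.known}.

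The results are stated in Section~\ref{s.statement}, and Section~\ref{s.prelim} collects the preliminaries. In Section~\ref{s.bundles} we study invariant subbundles, construct the metric and prove Theorem~\ref{thm.generic}. Section~\ref{s.entropy} contains the entropy inequality and the proofs of Theorems~\ref{thm.main} and~\ref{thm.info}. The applications to recurrence are in Section~\ref{s.recurrence}.

\section{Statement of the main results}\label{s.statement}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d$ and $f:M\to M$ is a $C^{1+\al}$ local diffeomorphism, where we may take $\al\le1/2$. We fix an ergodic invariant probability measure $\mu$ with positive $\al$-H\"older density $\rho$. Its Lyapunov exponents are $\la_1\le\dots\le\la_d$, and
$$
F=\int\log|\det Df|\,d\mu=\la_1+\dots+\la_d .
$$
The map is \emph{expanding} if $|Df^nv|\ge ce^{cn}|v|$ for some $c>0$, all $n\ge1$ and all $v\in TM$. In that case there is exactly one such measure, and $F$ is its entropy $h$.

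An \emph{invariant subbundle} is a measurable family of subspaces $W(x)\subset T_xM$ with $Df(x)W(x)=W(f(x))$ almost everywhere. It is defined over $M$, and so does not depend on a choice of preimages. The number $F(W)=\int\log|\det (Df|_W)|\,d\mu$ is a sum of $\dim W$ of the exponents. We set
\begin{equation}\label{eq.chi}
\chi=\min_{W\ne TM}\frac{F-F(W)}{d-\dim W},
\end{equation}
where $W$ ranges over the invariant subbundles, including $W=0$. Then $\la_1\le\chi\le F/d$. We call $f$ \emph{semistable} if $\chi=F/d$, that is, if $F(W)/\dim W\le F/d$ for every nonzero invariant subbundle.

The preimages of a point $z$ carry the probability measures
$$
\nu_n^z=\sum_{f^n(x)=z}p_n(x)\,\de_x,\qquad
p_n(x)=\frac{\rho(x)}{\rho(f^n(x))\,|\det Df^n(x)|}.
$$
Our main result gives the scale down to which they equidistribute.

\begin{maintheorem}\label{thm.main}
Let $f$ be expanding and $\tau>1/\chi$. There are $C,c>0$ such that
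$$
\int\left|\frac{\nu_n^z(B(x,r))}{\mu(B(x,r))}-1\right|d\mu(x)\le Cr^{c}
$$
for every $z\in M$, every $0<r<1$ and every $n\ge\tau\log(1/r)$. In particular, if $f$ is semistable this holds for every $\tau>d/h$.
\end{maintheorem}

Let $\mu_B$ be the normalized restriction of $\mu$ to a ball $B$. The density of $f^n_*\mu_B$ with respect to $\mu$ is $z\mapsto\nu_n^z(B)/\mu(B)$, so the theorem also describes forward images. Write $\|\cdot\|$ for the total variation distance, with values in $[0,1]$, and define the \emph{mixing time}
$$
T_\vep(x,r)=\inf\{n\ge0:\|f^n_*\mu_{B(x,r)}-\mu\|\le\vep\}.
$$

\begin{maincorollary}\label{cor.cutoff}
Let $f$ be expanding. For $\mu$-almost every $x$ and every $\vep\in(0,1)$,
$$
\frac dh\le\liminf_{r\to0}\frac{T_\vep(x,r)}{\log(1/r)}
\le\limsup_{r\to0}\frac{T_\vep(x,r)}{\log(1/r)}\le\frac1\chi .
$$
If $f$ is semistable, the limit exists and equals $d/h$.
\end{maincorollary}

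Thus, for semistable maps, the distance to equilibrium falls from one to zero in a window of length $o(\log(1/r))$, and the constant $d/h$ in Theorem~\ref{thm.main} is optimal. The next result shows that semistability can be checked on continuous objects and rarely fails.

\begin{maintheorem}\label{thm.generic}
If $f$ is expanding, the minimum in \eqref{eq.chi} is attained at a continuous invariant subbundle. For $2\le k\le\infty$, the semistable maps are residual among the $C^k$ expanding maps of $M$, and also among those with constant Jacobian.
\end{maintheorem}

For instance, an expanding surface map with a periodic point whose multipliers are not real is semistable. As another example, take
$$
f(x,y)=(3x,\;2y+a\sin2\pi x)\quad\text{on }\mathbb T^2,
$$
with exponents $\log 2$ and $\log 3$. If $f$ is not semistable, it has a continuous invariant line field with exponent $\log3$. The set where this field is vertical is closed and backward invariant, hence empty. Its slope $w$ therefore satisfies $3w\circ f=2w+2\pi a\cos2\pi x$. Averaging over preimages gives $3\|w\|_\infty\le2\|w\|_\infty$, so $w=0$ and $a=0$. Hence the limit in Corollary~\ref{cor.cutoff} is $2/\log6$ for every $a\neq0$. For $a=0$ it is $1/\log2=1/\chi$, so the upper bound is attained. Semistability is not necessary for \eqref{eq.law}, as the arithmetic example in \cite{STV03} shows.

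We next consider minimal hitting and return times.

\begin{maintheorem}\label{thm.return}
Let $f$ be expanding, of topological degree $\deg f$. For every $z\in M$ and $\mu$-almost every $x$,
$$
\frac d{\log\deg f}\le\liminf_{r\to0}\frac{S(B(x,r),B(z,r))}{\log(1/r)}
\le\limsup_{r\to0}\frac{S(B(x,r),B(z,r))}{\log(1/r)}\le\frac1\chi .
$$
Moreover, for $\mu$-almost every $x$,
$$
\frac d{\log\deg f}\le\underline S(x)\le\overline S(x)\le\frac2\chi-\frac{\la_1}{\chi^2}.
$$
\end{maintheorem}

The lower bounds come from the counting argument of \cite{STV03}. The last upper bound is strictly smaller than $1/\la_1$ whenever $\chi>\la_1$. When the Jacobian is constant we have $h=\log\deg f$, and we obtain the following.

\begin{maincorollary}
Let $f$ be a semistable expanding map with constant Jacobian. For every $z$ and almost every $x$,
$$
\lim_{r\to0}\frac{S(B(x,r),B(z,r))}{\log(1/r)}=\frac dh
\quad\text{and}\quad
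\frac dh\le\underline S(x)\le\overline S(x)<\frac{2d}h .
$$
\end{maincorollary}

Our last result does not require expansion, and allows zero and negative exponents. Let $\cB$ be the Borel $\sigma$-algebra. Let $\cQ_r$ be measurable partitions of $M$ into $O(r^{-d})$ sets of diameter at most $r$.

\begin{maintheorem}\label{thm.info}
Assume that $f$ is semistable and $F>0$. If $r\to0$ and $n/\log(1/r)\to\tau\in[0,\infty)$, then
$$
\frac{H_\mu(\cQ_r\mid f^{-n}\cB)}{\log(1/r)}\longrightarrow\min\{\tau F,\,d\}.
$$
For any $f$ with $\chi>0$, the limit is $d$ whenever $\tau\ge1/\chi$.
\end{maintheorem}

In other words, the information that $f^n(x)$ retains about a measurement of $x$ with precision $r$ decreases at the maximal rate $F$ until it is exhausted. On surfaces, semistability fails only when $\la_1<\la_2$ and the top Oseledets direction is almost surely independent of the backward orbit.

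\section{Preliminaries}\label{s.prelim}

\subsection{Backward orbits}

Let $p=p_1$ and $Pu(y)=\sum_{f(x)=y}p(x)u(x)$. Then $P1=1$ and $\int Pu\cdot v\,d\mu=\int u\cdot v\circ f\,d\mu$. For a measure $\nu$, define $\nu P$ by $\int u\,d(\nu P)=\int Pu\,d\nu$. Thus $\nu_n^z=\de_zP^n$, and these are the conditional measures of $\mu$ on the fibres of $f^n$. If $f$ is expanding, there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq.mixing}
\Big\|P^nu-\int u\,d\mu\Big\|_\infty\le C\vartheta^n\|u\|_{\mathrm{Lip}}
\end{equation}
for every Lipschitz function $u$ (see \cite{Ba00}).

A \emph{past} of $y$ is a sequence $\hat x=(x_{-i})_{i\ge0}$ with $x_0=y$ and $f(x_{-i-1})=x_{-i}$. Choosing preimages successively with weights $p$ defines a probability $\mathbb P_y$ on the pasts of $y$, with expectation $\E_y$. Put $A_m(\hat x)=Df^m(x_{-m})$. Given a smooth Riemannian metric $g$, let
$$
\La_m^g(\hat x)=\tfrac12\log(A_mA_m^*).
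$$
This is a self-adjoint operator on $T_yM$, of norm $O(m)$.

A past is \emph{regular} if $\La_m^g/m$ converges to some $\La^g(\hat x)$. This property and the eigenvalues of the limit do not depend on $g$. A regular past is \emph{typical} if the eigenvalues are $\la_1,\dots,\la_d$. By Oseledets' theorem \cite{Ru79}, applied to $A_m^{-1}$ on the natural extension, $\mathbb P_y$-almost every past of $\mu$-almost every $y$ is typical.

For a regular past, let $V_a(\hat x)$ be the sum of the eigenspaces of $\La^g$ with eigenvalue larger than $a$. Its nonzero vectors are those with $\lim\frac1m\log|A_m^{-1}v|<-a$, so it does not depend on $g$. For a typical past,
\begin{equation}\label{eq.Lambda}
\La^g=\la_1I+\int_{\la_1}^{\la_d}\pi^g_{V_a}\,da,
\end{equation}
where $\pi^g_V$ is the orthogonal projection onto $V$. In particular $\La^g$ depends on $g$ only through the inner product on $T_yM$. For every subspace $W\subset T_yM$,
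\begin{equation}\label{eq.volume}
-\lim_{m\to\infty}\frac1m\log|\det(A_m^{-1}|_W)|
=\la_1\dim W+\int_{\la_1}^{\la_d}\dim(W\cap V_a)\,da .
\end{equation}
The same formulas hold for any regular past, with its own eigenvalues.

Denote by $F_y(W)$ the $\E_y$-expectation of \eqref{eq.volume}. Then $F_y(T_yM)=F$, and $F_y(W(y))=F(W)$ almost everywhere for every invariant subbundle $W$. Conditioning on $x_{-1}$ gives
\begin{equation}\label{eq.stationary}
F_y(W)=\sum_{f(x)=y}p(x)\,F_x(Df(x)^{-1}W).
\end{equation}

We also use Ruelle's perturbation theorem \cite[Theorem 4.1]{Ru79}. Let $(T_i)$ be a sequence of matrices, bounded together with their inverses, put $T^m=T_m\cdots T_1$, and assume that $(T^{m*}T^m)^{1/2m}$ converges. Fix $\gamma>0$. If $\sup_ie^{\gamma i}\|T_i'-T_i\|$ is small enough, then the corresponding limit for $(T_i')$ exists and has the same eigenvalues. Its eigenprojections are Lipschitz functions of $(T_i')$ for this norm.

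Suppose that $f$ is expanding. Two pasts that converge to each other do so exponentially, and changing finitely many matrices affects neither regularity nor the eigenvalues. So if one of the two pasts is regular, then so is the other, with the same eigenvalues. Moreover, $V_a$ varies continuously when $x_0$ moves and the inverse branches are kept fixed.

\subsection{Gaussian smoothing}

Put $\eta(u)=u\log u$, and let $\gamma_\Sigma$ be the centered Gaussian density on $\R^d$ with covariance $\Sigma$. For a finite compactly supported measure $\theta$, of mass $|\theta|$, set
$$
\Phi(\theta,\Sigma)=\int_{\R^d}\eta(\theta*\gamma_\Sigma)\,dx .
$$
For a symmetric matrix $X$, let $\Pi_a(X)$ be the orthogonal projection onto the sum of its eigenspaces with eigenvalue smaller than $a$. The next lemma bounds the entropy seen through an ellipsoid in terms of isotropic quantities, with no error term.

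\begin{lemma}\label{l.gauss}
There is a continuous family of symmetric matrices $0\le N(t)\le|\theta|I$, depending only on $\theta$, such that $\frac d{dt}\Phi(\theta,e^{-2t}I)=\tr N(t)$ and
$$
\Phi(\theta,e^{-2\ell}e^{2X})\le\Phi(\theta,e^{-2t_0}I)
+\int_{t_0}^\infty\tr\big(\Pi_{\ell-t}(X)N(t)\big)\,dt
$$
for every symmetric matrix $X$ and all $\ell\ge t_0+\|X\|$.
\end{lemma}

\begin{proof}
Let $u=\theta*\gamma_\Sigma$, and let $J(\Sigma)=\int\nabla u\,\nabla u^T/u\,dx$ be its Fisher matrix. Along a path of covariances we have $\dot u=\frac12\tr(\dot\Sigma\nabla^2u)$. Integration by parts gives de Bruijn's identity
$$
\frac d{dt}\Phi(\theta,\Sigma_t)=-\tfrac12\tr\big(\dot\Sigma_tJ(\Sigma_t)\big).
$$
For each vector $v$, the functional $u\mapsto\int(\partial_vu)^2/u$ is convex, homogeneous and translation invariant. Hence $J(\Sigma)\le|\theta|\Sigma^{-1}$, and $J(\Sigma')\le J(\Sigma)$ whenever $\Sigma'\ge\Sigma$. So $N(t)=e^{-2t}J(e^{-2t}I)$ has the first two properties.

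Let $x_i$ be the eigenvalues of $X$. Let $\Sigma_t$ have the same eigenvectors as $X$, with eigenvalues $\max\{e^{-2t},e^{2(x_i-\ell)}\}$. This path starts at $e^{-2t_0}I$ and equals $e^{-2\ell}e^{2X}$ for large $t$. Except at finitely many times, $\dot\Sigma_t=-2e^{-2t}\Pi_{\ell-t}(X)$. Since $\Sigma_t\ge e^{-2t}I$, the derivative of $\Phi(\theta,\Sigma_t)$ is at most $\tr(\Pi_{\ell-t}(X)N(t))$. Integrating in $t$ proves the lemma.
\end{proof}

\section{Invariant subbundles and adapted metrics}\label{s.bundles}

\subsection{The maximizing subbundle}

Fix $\beta\in\R$. A subspace of $T_yM$ is a \emph{maximizer} if it realizes
$$
\Gamma(y)=\max_{W\subset T_yM}\big(F_y(W)-\beta\dim W\big).
$$
The maximum exists because $F_y$ is upper semicontinuous on each Grassmannian, by \eqref{eq.volume} and Fatou's lemma.

\begin{lemma}\label{l.max}
For almost every $y$ there is a maximizer $W_\beta(y)$ that contains all the others, and $W_\beta$ is an invariant subbundle. If $f$ is expanding, $W_\beta$ is continuous.
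\end{lemma}

\begin{proof}
For any subspaces $W,W',V$,
$$
\dim((W+W')\cap V)+\dim(W\cap W'\cap V)\ge\dim(W\cap V)+\dim(W'\cap V).
$$
Hence the sum of two maximizers is a maximizer, and there is a largest one. Both $\Gamma$ and $W_\beta$ are measurable, by measurable selection.

By \eqref{eq.stationary} we have $\Gamma\le P\Gamma$. The two sides have the same integral, so they are equal almost everywhere. Therefore $Df(x)^{-1}W_\beta(f(x))$ is a maximizer for almost every $x$, and
\begin{equation}\label{eq.inclusion}
Df(x)^{-1}W_\beta(f(x))\subset W_\beta(x).
\end{equation}
Since $\mu$ is invariant, the dimensions agree almost everywhere. This proves invariance.

Now let $f$ be expanding. Over a small ball, inverse branches identify the pasts of any two points. By bounded distortion, the measures $\mathbb P_y$ are then equivalent, with densities that are bounded and continuous in $y$. By Ruelle's theorem the identification preserves typical pasts, and the spaces $V_a$ vary continuously. So $F_y$ is defined at every point and \eqref{eq.stationary} holds everywhere. Moreover, $(y,W)\mapsto F_y(W)$ is upper semicontinuous.

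It follows that $\Gamma$ is upper semicontinuous. Since $\Gamma\le P\Gamma$, the set where $\Gamma$ is largest is closed, nonempty and backward invariant. The backward orbit of any point is dense, so $\Gamma$ is constant. Consequently \eqref{eq.inclusion} holds everywhere, and the maximizers form a closed subset of the Grassmann bundle. The set where $\dim W_\beta$ is largest is then closed and backward invariant, so the dimension is constant. Finally, any limit of spaces $W_\beta(y_n)$ with $y_n\to y$ is a maximizer of that dimension, and so equals $W_\beta(y)$.
\end{proof}

Take $\beta=\chi$. By \eqref{eq.chi}, $F(W_\chi)-\chi\dim W_\chi\le F-\chi d$, so $T_yM$ is a maximizer. Thus, for almost every $y$,
\begin{equation}\label{eq.slopes}
F-F_y(W)\ge\chi\,(d-\dim W)\quad\text{for every subspace }W\subset T_yM.
\end{equation}

\subsection{Adapted metrics}

Given a smooth metric $g$ and $m\ge1$, let $b(y)$ be the smallest eigenvalue of $\E_y\La_m^g$. This function is $\al$-H\"older.

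\begin{proposition}\label{p.metric}
For all $\beta<\chi$ and $\vep>0$ one can choose $g$ and $m$ so that
$$
\int(m\beta-b)^+\,d\mu\le\vep m .
$$
If $f$ is expanding, one can choose them so that $b>m\beta$ everywhere.
\end{proposition}

\begin{proof}
Fix $\beta'\in(\beta,\chi)$ and a point $y$ satisfying \eqref{eq.slopes}. We first find an inner product $g$ on $T_yM$ such that $\E_y\La^g\ge\beta'I$. Fix an inner product $g_0$, and compute determinants of quadratic forms relative to it. On the closed set $\{g\ge g_0\}$ consider the continuous function
$$
\Psi(g)=(\la_1-\beta')\log\det g+\E_y\int_{\la_1}^{\la_d}\log\det(g|_{V_a})\,da .
$$

We claim that $\Psi(g)\to+\infty$ as $g\to\infty$. Take a sequence $g_n\to\infty$, with eigenvalues $e^{t_{n,1}}\ge\dots\ge e^{t_{n,d}}\ge1$. Passing to a subsequence, the $g_0$-orthonormal eigenbases converge to a basis $e_1,\dots,e_d$, and $t_{n,i}/t_{n,1}\to\tau_i$. Put $\tau_{d+1}=0$ and $W_i=\operatorname{span}(e_{i+1},\dots,e_d)$.

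Given a subspace $V$, let $\mathcal I$ be the set of pivots of its row echelon form in the basis $(e_i)$. The minor of $V$ indexed by $\mathcal I$ is nonzero, and $\#(\mathcal I\cap[1,i])=\dim V-\dim(V\cap W_i)$. The Cauchy--Binet formula gives
$$
\liminf_{n}\frac{\log\det(g_n|_V)}{t_{n,1}}\ge\sum_{i\in\mathcal I}\tau_i
=\sum_{i=1}^d(\tau_i-\tau_{i+1})\big(\dim V-\dim(V\cap W_i)\big).
$$
These logarithms are nonnegative, so Fatou's lemma and \eqref{eq.slopes} yield
$$
\liminf_n\frac{\Psi(g_n)}{t_{n,1}}
\ge\sum_{i=1}^d(\tau_i-\tau_{i+1})\big(F-F_y(W_i)-\beta'i\big)\ge\chi-\beta'>0 .
$$
This proves the claim.

So $\Psi$ has a minimum at some $g$. Let $H\ge0$ be $g$-self-adjoint. The forms $g((I+tH)\cdot,\cdot)$ with $t\ge0$ are admissible. By \eqref{eq.Lambda}, the derivative of $\Psi$ along them at $t=0$ is $\tr((\E_y\La^g-\beta'I)H)$. It is nonnegative for every such $H$, which gives $\E_y\La^g\ge\beta'I$.

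The condition $\E_y\La^g>\beta I$ is open in the inner product. Take countably many smooth metrics whose values are dense in every fibre. At almost every point, one of them satisfies the condition. Choose finitely many disjoint compact sets, of total measure close to one, on each of which a single metric works, and glue these metrics with a partition of unity. We obtain a smooth metric $g$ with $\E_y\La^g>\beta I$ outside a set of arbitrarily small measure. On that set we still have $\E_y\La^g\ge\la_1I$. By bounded convergence, $b(y)/m$ tends almost everywhere, and in $L^1(\mu)$, to the smallest eigenvalue of $\E_y\La^g$. The first assertion follows by taking $m$ large.

Let $f$ be expanding. Applying the first assertion to $\beta'$, with $\vep<\beta'-\beta$, we get $\int b\,d\mu>m\beta$. Replacing $g$ by $e^{2\xi}g$ replaces $b$ by $b+\xi-P^m\xi$. For
$$
\xi=-\frac1n\sum_{i=0}^{n-1}\sum_{j=0}^{i-1}P^{mj}b
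\quad\text{we have}\quad
b+\xi-P^m\xi=\frac1n\sum_{i=0}^{n-1}P^{mi}b .
$$
By \eqref{eq.mixing} and uniform approximation, the right side converges uniformly to $\int b\,d\mu$. It remains to take $n$ large and to approximate $\xi$ uniformly by a smooth function.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.generic}}

The ratio in \eqref{eq.chi} takes finitely many values. Choose $\beta>\chi$ below all the other values. A subbundle $W$ realizing $\chi$ satisfies $F(W)-\beta\dim W>F-\beta d$, and hence so does $W_\beta$. Therefore $W_\beta\neq TM$ and its ratio is smaller than $\beta$, so the ratio equals $\chi$. By Lemma~\ref{l.max}, $W_\beta$ is continuous.

For genericity we may assume $d\ge2$. Expanding maps are structurally stable \cite{Sh69}, so we work in a small open set of maps on which periodic points and their pasts have continuations. For each periodic point $q$, of period $n$, fix a past $\hat q$ of $q$ that converges to the orbit of $q$ and whose point $q_{-1}$ is not on that orbit. Such a past exists because backward orbits are dense. It is regular and has the exponents of $q$. Consider the following two conditions.
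\begin{enumerate}
\item The eigenvalues of $Df^n(q)$ are simple, and have distinct moduli apart from conjugate pairs.
\item Each of the finitely many $Df^n(q)$-invariant subspaces is in general position with respect to every $V_a(\hat q)$.
\end{enumerate}
Together they define an open set. Indeed, the gaps between the moduli give invariant cone fields near the orbit of $q$, so the spaces $V_a(\hat q)$ depend continuously on $f$.

This set is also dense. Replace $f$ by $f\circ\zeta$, where $\zeta$ is a volume-preserving diffeomorphism close to the identity, supported near one point and fixing that point. The derivative of $\zeta$ there can be any unimodular matrix close to $I$. A perturbation at $q$ gives (1). The point $q_{-1}$ is not periodic, so it occurs once in $\hat q$ and is isolated in its closure. A perturbation at $q_{-1}$ leaves $Df^n(q)$ unchanged and moves the flag $(V_a(\hat q))_a$ by an arbitrary unimodular map close to $I$. This gives (2). These perturbations also preserve constancy of the Jacobian. By Baire's theorem, a generic map in either class satisfies (1) and (2) at all periodic points.

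Let $W$ be a continuous invariant subbundle of such a map. Since $\hat q$ converges to the orbit of $q$, the left side of \eqref{eq.volume} for $\hat q$ and $W(q)$ equals $\frac1n\log|\det(Df^n|_{W(q)})|$. By (2), the right side is the sum of the $\dim W$ smallest exponents of $q$. Hence
$$
\int\log|\det(Df|_W)|\,d\nu\le\frac{\dim W}d\int\log|\det Df|\,d\nu
$$
for every periodic measure $\nu$. Periodic measures are dense among invariant measures \cite{Si74}, so the inequality also holds for $\mu$. By the first part of the theorem, $f$ is semistable. \qed

\section{Entropy at small scales}\label{s.entropy}

Fix a smooth metric $g$, an integer $m$ and a number $\beta>0$. Let $R$ be an upper bound for the norm of $\La_m=\La_m^g$. In this section $\dist$ is the distance of $g$. Constants may depend on $f,g,m,\beta$, but never on the probability measure $\nu$.

For $\ell\ge0$ define
$$
k_\ell(x,y)=\frac1{c_\ell(x)}\exp\Big(-\tfrac12e^{2\ell}\dist(x,y)^2\Big),
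\qquad u_\ell^\nu(y)=\int k_\ell(x,y)\,d\nu(x),
$$
where $c_\ell(x)$ is chosen so that $\int k_\ell(x,y)\,d\mu(y)=1$. If $\rho_g$ is the density of $\mu$ with respect to the volume of $g$, then
\begin{equation}\label{eq.kernel}
c_\ell=(2\pi)^{d/2}e^{-d\ell}\rho_g\,(1+O(e^{-\al\ell})),\qquad
\int\dist(x,y)\,k_\ell(x,y)\,d\mu(y)\le Ce^{-\ell}.
\end{equation}
The \emph{relative entropy of $\nu$ at scale $e^{-\ell}$} is
$$
D(\nu,\ell)=\int\eta(u_\ell^\nu)\,d\mu\in[0,\,d\ell+C].
$$

\subsection{Localization}

Let $\ell_0\ge 2R$ be large and put $\de=e^{-\ell_0/2}$. Choose $O(\de^{-d})$ points $y_j$ and a partition of unity $(\psi_j)$ subordinate to the balls $B(y_j,\de)$, with bounded multiplicity and Lipschitz constants $O(1/\de)$. Let $\phi_j$ be normal coordinates at $y_j$, on a ball of fixed small radius. We use them to identify $T_{y_j}M$ with $\R^d$. Given $\nu$, put $\theta_j=\phi_{j*}(\psi_j\nu)$.

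\begin{lemma}\label{l.local}
There is a number $c(\nu)$, independent of $\ell$, such that for all $\ell\ge\ell_0-R$,
\begin{align*}
D(\nu,\ell)&=\sum_j\Phi(\theta_j,e^{-2\ell}I)-c(\nu)+O(\ell\de^\al),\\
D(\nu P^m,\ell)&=\sum_j\E_{y_j}\Phi(\theta_j,e^{-2\ell}e^{2\La_m})-c(\nu)+O(\ell\de^\al).
\end{align*}
\end{lemma}

\begin{proof}
Let $\rho_j$ be the density of $\phi_{j*}\mu$ at the origin, and set
$$
c(\nu)=\sum_j\int\big(\eta(\psi_j)+\psi_j\log\rho_j\big)\,d\nu .
$$
We prove the second formula. The first is the case $m=0$. Note that $e^{-\ell}\le C\de^2$.

Let $i=(j,\omega)$ range over the pairs in which $\omega$ is an inverse branch of $f^m$ on the domain of $\phi_j$. On the image of $\omega$ put $\phi_i=\phi_j\circ f^m$ and $\psi_i=\psi_j\circ f^m$, and extend $\psi_i$ by zero. Then $(\psi_i)$ is a partition of unity with bounded multiplicity and Lipschitz constants $O(1/\de)$. Write $\bar p_i=p_m(\omega(y_j))$ and $\Sigma_i=e^{-2\ell}e^{2\La_m}$, where $\La_m$ is evaluated on the branch $\omega$ at $y_j$. Let $\nu'=\nu P^m$ and $u=u_\ell^{\nu'}$.

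Since $p_m$ and $\rho$ are H\"older, the density of $\phi_{i*}\mu$ is $\bar p_i\rho_j(1+O(\de^\al))$ within distance $O(\de)$ of the origin. Likewise,
\begin{equation}\label{eq.branch}
\phi_{i*}(\psi_i\nu')=(1+O(\de^\al))\,\bar p_i\theta_j .
\end{equation}
Let $w_i$ be the Lebesgue density of $\phi_{i*}(\psi_iu\mu)$, and let $w_i'=\bar p_i\,\theta_j*\gamma_{\Sigma_i}$. We claim that
\begin{equation}\label{eq.L1}
\sum_i\|w_i-w_i'\|_{L^1}\le C\de^\al .
\end{equation}
By \eqref{eq.kernel}, replacing $\psi_i(y)k_\ell(x,y)$ by $\psi_i(x)k_\ell(x,y)$ in the definition of $w_i$ produces a total error $O(e^{-\ell}/\de)=O(\de)$. Next, $\phi_i$ is $C^{1+\al}$. So if $\psi_i(x)>0$ and $\dist(x,y)\le\de$, then
$$
e^{2\ell}\dist(x,y)^2=(1+O(\de^\al))\,\big|\Sigma_i^{-1/2}(\phi_i(y)-\phi_i(x))\big|^2 .
$$
The measure $k_\ell(x,\cdot)\mu$ gives mass $O(\de)$ to the complement of $B(x,\de)$. Also, multiplying the covariance of a Gaussian by $1+O(\de^\al)$ changes it by $O(\de^\al)$ in $L^1$. Hence the image of $k_\ell(x,\cdot)\mu$ under $\phi_i$ is within $O(\de^\al)$, in total variation, of the Gaussian with mean $\phi_i(x)$ and covariance $\Sigma_i$. Integrating against $\psi_i\nu'$ and using \eqref{eq.branch} gives \eqref{eq.L1}.

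For $v,v'\in[0,K]$ and $0<t\le1\le K$ we have
$$
|\eta(v)-\eta(v')|\le(1+\log(K/t))\,|v-v'|+4\sqrt t ,
$$
because $|\eta|\le\sqrt t$ on $[0,t]$. Apply this to $w_i$ and $w_i'$ on the unit ball, with $K=Ce^{d\ell}$ and $t=e^{-(2d+2)\ell}$. Outside the unit ball $w_i$ vanishes, and the integral of $|\eta(w_i')|\le\sqrt{w_i'}$ is $O(e^{-ce^{2\ell}})$. There are $O(\de^{-d})$ indices, so
\begin{equation}\label{eq.compare}
\sum_i\int\eta(w_i)=\sum_i\int\eta(w_i')+O(\ell\de^\al).
\end{equation}

We now compute both sides. Put $\sigma=\sum_i|\theta_j|\,\bar p_i\log \bar p_i$. On the right,
$$
\sum_i\int\eta(w_i')=\sum_j\E_{y_j}\Phi(\theta_j,e^{-2\ell}e^{2\La_m})+\sigma .
$$
On the left, with $\Theta=\sum_i\big(\eta(\psi_i)+\psi_i\log(\bar p_i\rho_j)\big)$,
$$
\sum_i\int\eta(w_i)=D(\nu',\ell)+\int\Theta u\,d\mu+O(\de^\al).
$$
Since $|\Theta(x)-\Theta(y)|\le C(\dist(x,y)/\de)^{1/2}$, the estimate \eqref{eq.kernel} lets us replace $u\,d\mu$ by $d\nu'$ with error $O(\de^{1/2})$. Finally, $f^m_*\nu'=\nu$ and \eqref{eq.branch} give $\int\Theta\,d\nu'=c(\nu)+\sigma+O(\de^\al)$. The two terms $\sigma$ cancel in \eqref{eq.compare}, and the lemma follows.
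\end{proof}

\subsection{A Lasota--Yorke inequality for entropy}

For $0<s\le1$ define
$$
\cE(\nu)=\int_{\ell_0}^\infty se^{-s\ell}D(\nu,\ell)\,d\ell .
$$
For every probability measure, including Dirac masses,
\begin{equation}\label{eq.apriori}
\cE(\nu)\le d(\ell_0+1/s)+C .
\end{equation}

\begin{proposition}\label{p.LY}
There are constants $C_0$ and $C$, independent of $s$, $\ell_0$ and $\nu$, such that for all large $\ell_0$,
\begin{align*}
\cE(\nu P^m)\le{}& e^{-sm\beta}\cE(\nu)+d\int(m\beta-b+C_0s)^+\,d\nu\\
&+Cs\,D(\nu,\ell_0)+C(\ell_0+1/s)\,e^{-\al\ell_0/2}.
\end{align*}
\end{proposition}

\begin{proof}
Let $G(\ell)$ and $\widetilde G(\ell)$ be the right sides of the two formulas in Lemma~\ref{l.local}, without their error terms. Let $N_j(t)$ be the matrices given by Lemma~\ref{l.gauss} for $\theta_j$, and put $t_0=\ell_0-R$. Then $G'=\sum_j\tr N_j\in[0,d]$. For $\ell\ge\ell_0$, Lemma~\ref{l.gauss} gives
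$$
\widetilde G(\ell)\le G(t_0)+\int_{t_0}^\infty\sum_j\E_{y_j}\tr\big(\Pi_{\ell-t}(\La_m)N_j(t)\big)\,dt .
$$
For any symmetric matrix $X$ we have $\int_\R se^{-s\ell}\,\Pi_{\ell-t}(X)\,d\ell=e^{-st}e^{-sX}$. Since $N_j\ge0$, it follows that
\begin{equation}\label{eq.integrated}
\int_{\ell_0}^\infty se^{-s\ell}\widetilde G\,d\ell
\le e^{-s\ell_0}G(t_0)+\int_{t_0}^\infty e^{-st}\sum_j\tr\big(\E_{y_j}[e^{-s\La_m}]\,N_j(t)\big)\,dt .
\end{equation}

Choose $C_0$ so that $e^{-s\La_m}\le I-s\La_m+C_0s^2I$. Write $\kappa=e^{-sm\beta}$ and $\Delta=(m\beta-b+C_0s)^+$. As $\kappa\ge1-sm\beta$, we get
$$
\E_y[e^{-s\La_m}]\le(\kappa+s\Delta(y))\,I .
$$
Since $\tr N_j\le d|\theta_j|$ and $\Delta$ is H\"older, the term $s\Delta$ contributes to \eqref{eq.integrated} at most
$$
d\sum_j\Delta(y_j)|\theta_j|\le d\int\Delta\,d\nu+C\de^\al .
$$
The term $\kappa$ contributes
$$
\kappa\int_{t_0}^\infty e^{-st}G'(t)\,dt
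=\kappa\int_{t_0}^\infty se^{-st}G(t)\,dt-\kappa e^{-st_0}G(t_0).
$$
Using $|e^{-s\ell_0}-\kappa e^{-st_0}|\le Cs$ and $\ell_0-t_0=R$, we conclude that
$$
\int_{\ell_0}^\infty se^{-s\ell}\widetilde G\,d\ell
\le\kappa\int_{\ell_0}^\infty se^{-s\ell}G\,d\ell
+d\int\Delta\,d\nu+C\de^\al+Cs\max_{[t_0,\ell_0]}|G| .
$$
The function $G$ is nondecreasing and $D$ is nonnegative. So Lemma~\ref{l.local} bounds the last maximum by $D(\nu,\ell_0)+C\ell_0\de^\al$. By the same lemma, replacing $G$ and $\widetilde G$ by the corresponding relative entropies changes the integrals by $O((\ell_0+1/s)\de^\al)$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

Choose $\beta\in(1/\tau,\chi)$. By Proposition~\ref{p.metric}, choose $g$ and $m$ with $b>m\beta$ everywhere. We write $\nu_k=\nu_k^z$. All estimates below are uniform in $z$.

The coarse scales are controlled by ordinary mixing. The function $k_{\ell_0}(\cdot,y)$ has Lipschitz norm $O(e^{(d+1)\ell_0})$, and its $\mu$-integral is $1+O(e^{-\al\ell_0})$ by \eqref{eq.kernel}. Put $K=(d+2)/|\log\vartheta|$. By \eqref{eq.mixing},
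\begin{equation}\label{eq.coarse}
D(\nu_k,\ell_0)\le\|u_{\ell_0}^{\nu_k}-1\|_\infty\le Ce^{-\al\ell_0}
\quad\text{for all }k\ge K\ell_0 .
\end{equation}

Choose $\vep\in(0,1)$ with $\beta(\tau-K\vep)>1+2\vep$. Then choose $s\in(0,1]$ so small that
$$
b>m\beta+C_0s\ \text{ everywhere}\qquad\text{and}\qquad s(1+2\vep)\le\al\vep/2 .
$$
From now on constants may depend on $\vep$ and $s$. We may assume that $L=\log(1/r)$ is large, and we take $\ell_0=\vep L$. For $k\ge K\ell_0$, Proposition~\ref{p.LY} and \eqref{eq.coarse} give
$$
\cE(\nu_{k+m})\le e^{-sm\beta}\cE(\nu_k)+CLe^{-\al\vep L/2}.
$$
Given $n\ge\tau L$, iterate this inequality from a time $k_0\in[K\ell_0,K\ell_0+m]$ such that $m$ divides $n-k_0$. By \eqref{eq.apriori},
$$
\cE(\nu_n)\le CL\big(e^{-s\beta(n-k_0)}+e^{-\al\vep L/2}\big)\le CLe^{-s(1+2\vep)L}.
$$
Hence there is $\ell\in[(1+\vep)L,(1+\vep)L+1]$ with $D(\nu_n,\ell)\le CLe^{-s\vep L}$. By Pinsker's inequality, $u=u_\ell^{\nu_n}$ satisfies $\|u-1\|_{L^1(\mu)}\le Cr^{s\vep/3}$.

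It remains to pass from Gaussians to balls, which are taken in the original metric. For $y\in M$, let $v_y\in L^1(\mu)$ be the function $x\mapsto 1_{B(x,r)}(y)/\mu(B(x,r))$. The norms $\|v_y\|_{L^1}$ are bounded, and $y\mapsto v_y$ is $C/r$-Lipschitz, by the volume estimate for annuli. Moreover, $\int v_y\,d\mu(y)=1$. The quantity to be estimated is therefore
$$
\Big\|\int v_y\,d\nu_n(y)-\int v_y\,d\mu(y)\Big\|_{L^1}
\le\frac Cr\,e^{-\ell}+C\|u-1\|_{L^1(\mu)}\le Cr^{s\vep/3}.
$$
In the first inequality we replaced $\nu_n$ by $u\mu$ using \eqref{eq.kernel}. \qed

\subsection{Proof of Theorem~\ref{thm.info}}

Assume $\chi>0$, and write $L=\log(1/r)$ and
$$
H_n=H_\mu(\cQ_r\mid f^{-n}\cB)=\int H_{\nu_n^z}(\cQ_r)\,d\mu(z).
$$
The entropy of one inverse step is $-\int\log p\,d\mu=F$. Hence
\begin{equation}\label{eq.increments}
H_0=0,\qquad 0\le H_{n+1}-H_n\le F,\qquad H_n\le dL+C .
\end{equation}

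We shall use that, for any metric $g$ and any probability $\nu$,
\begin{equation}\label{eq.partition}
H_\nu(\cQ_r)\ge d\ell-D(\nu,\ell)-C\quad\text{for }0\le\ell\le L .
\end{equation}
To see this, write $u_\ell^\nu=\sum_Q\nu(Q)u_Q$, where $u_Q$ is the smoothing of the normalized restriction of $\nu$ to $Q\in\cQ_r$. Since $u^\nu_\ell\ge\nu(Q)u_Q$, we have
$$
D(\nu,\ell)\ge-H_\nu(\cQ_r)+\sum_Q\nu(Q)\int\eta(u_Q)\,d\mu .
$$
Pick $x_Q\in Q$, and let $v$ be the probability density proportional to $\exp(-e^\ell\dist(\cdot,x_Q))$. By Gibbs' inequality and \eqref{eq.kernel}, $\int\eta(u_Q)\,d\mu\ge\int u_Q\log v\,d\mu\ge d\ell-C$. This proves \eqref{eq.partition}.

Fix $\beta\in(0,\chi)$ and $a>1$. Apply Proposition~\ref{p.metric} with $\vep=\beta e^{-a}$. Take $\ell_0=\sqrt L$ and $s=a/L$, and put $\cE_k=\int\cE(\nu_k^z)\,d\mu(z)$. We have $\int\nu_k^z\,d\mu(z)=\mu$ and $sD(\nu,\ell_0)=O(L^{-1/2})$. So Proposition~\ref{p.LY} gives
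$$
\cE_{k+m}\le e^{-sm\beta}\cE_k+d\vep m+o(1)
$$
as $L\to\infty$, uniformly in $k$. By \eqref{eq.apriori}, $\cE_0\le dL/a+o(L)$. Let $n$ be the least multiple of $m$ with $n\ge L/\beta$. Summing the geometric series,
$$
e^{a}\cE_n\le\frac{dL}a+e^a\,\frac{d\vep L}{a\beta}+o(L)=\frac{2dL}a+o(L).
$$
The average of $D(\nu,\ell)$ over $\ell\in[L-1/s,L]$ is at most $e^{sL}\cE(\nu)=e^a\cE(\nu)$. Averaging \eqref{eq.partition} over this interval and over $z$, we obtain
$$
H_n\ge dL-3dL/a-o(L).
$$
Now use \eqref{eq.increments}, and let $a\to\infty$ and $\beta\to\chi$. Whenever $n/L\to\tau$, we get
$$
d-F\,(1/\chi-\tau)^+\le\liminf\frac{H_n}L\le\limsup\frac{H_n}L\le\min\{\tau F,d\}.
$$
The two bounds coincide if $\tau\ge1/\chi$, and for every $\tau$ if $\chi=F/d$. \qed

\section{Applications to hitting times and recurrence}\label{s.recurrence}

In this section $f$ is expanding and $L=\log(1/r)$.

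\subsection{Proof of Corollary~\ref{cor.cutoff}}

Let $\tau>1/\chi$. Integrating Theorem~\ref{thm.main} in $z$ gives
$$
\int\|f^n_*\mu_{B(x,r)}-\mu\|\,d\mu(x)\le Cr^c\quad\text{for }n\ge\tau L .
$$
These bounds are summable along $r_k=e^{-\sqrt k}$. So, for almost every $x$, the distance at time $\lceil\tau\log(1/r_k)\rceil$ tends to zero along this sequence. Since $r_{k+1}/r_k\to1$, we have $\|\mu_{B(x,r)}-\mu_{B(x,r_k)}\|\to0$ for $r\in[r_{k+1},r_k]$. The distance to $\mu$ is nonincreasing in $n$, and the upper bound follows.

For the lower bound, let $\tau<d/h$ and choose $h'>h$ with $\tau h'<d$. By Birkhoff's theorem, the sets
$$
Y_N=\{y:p_n(y)\ge e^{-nh'}\text{ for all }n\ge N\}
$$
cover almost all of $M$. So almost every $x$ is a density point of one of them. For $n=\lfloor\tau L\rfloor$, the measure $f^n_*\mu_{B(x,r)}$ gives mass tending to one to the set $E=f^n(Y_N\cap B(x,r))$. On the other hand,
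$$
\mu(E)\le\int_{Y_N\cap B(x,r)}p_n^{-1}\,d\mu\le Cr^de^{nh'}\to0 .
$$
Thus the distance to $\mu$ tends to one at time $n$, and therefore at all earlier times. \qed

\subsection{Proof of Theorem~\ref{thm.return}}

Let $\tau>1/\chi$ and $n=\lceil\tau L\rceil$. By Theorem~\ref{thm.main},
\begin{equation}\label{eq.dense}
\mu\{x:B(x,r)\cap f^{-n}(z)=\emptyset\}\le Cr^c\quad\text{for every }z\in M .
\end{equation}
The Borel--Cantelli lemma along $r=e^{-k}$, together with monotonicity in $r$, gives the upper bound for the hitting times.

For the lower bounds we may use an equivalent metric in which all inverse branches are uniform contractions on small balls. If $f^k(B(x,r))$ meets $B(z,r)$, then $x$ is within $2r$ of a point of $f^{-k}(z)$. For fixed $z$, this happens on a set of measure at most $C(\deg f)^kr^d$. The same estimate holds for $z=x$. Indeed, cover $M$ by finitely many small balls $U$. For each inverse branch $\omega$ of $f^k$ on $U$, the set $\{x\in U:\dist(\omega(x),x)\le2r\}$ has diameter $O(r)$. Sum over $k\le\tau'L$, where $\tau'\log\deg f<d$, and apply the Borel--Cantelli lemma as before.

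It remains to bound $\overline S$. Choose $0<\la<\la_1$, and then $\tau>1/\chi$ with $\la\tau<1$. This is possible because $\la_1\le\chi$. For some $j$ we have $\int\log\|(Df^j)^{-1}\|\,d\mu<-j\la$. Apply Birkhoff's theorem to the ergodic map $f^j$ and use bounded distortion. We obtain $\de_0>0$ and, for almost every $y$, a constant $K$ with the following property: for every $n$, the inverse branch of $f^n$ that sends $f^n(y)$ to $y$ is $Ke^{-\la n}$-Lipschitz on $B(f^n(y),\de_0)$. Let $Z_K$ be the set of points for which a given $K$ works.

Almost every $x$ is a density point of some $Z_K$ and satisfies Corollary~\ref{cor.cutoff}. Fix such a point, and put
$$
n=\lceil\tau L\rceil,\qquad E=f^n(Z_K\cap B(x,r/2)),\qquad w=\frac{re^{\la n}}{2K}.
$$
As $r\to0$, we have $w\to0$ and $f^n_*\mu_{B(x,r/2)}(E)\to1$. So $\mu(E)\to1$ by the corollary. By the choice of $Z_K$, the set $f^n(B(x,r))$ contains $B(y,w)$ for every $y\in E$.

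Apply \eqref{eq.dense} with target $z=x$, radius $w$ and time $n'=\lceil\tau\log(1/w)\rceil$. For small $r$, there is $y\in E$ such that $B(y,w)$ meets $f^{-n'}(x)$. Hence $x\in f^{n+n'}(B(x,r))$, and
$$
S(B(x,r))\le n+n'=\big(\tau+\tau(1-\la\tau)\big)L+O(1).
$$
Letting $\la\to\la_1$ and $\tau\to1/\chi$ gives $\overline S(x)\le2/\chi-\la_1/\chi^2$. \qed

\begin{thebibliography}{BCCT08}

\bibitem[ACS03]{ACS03}
V.~Afraimovich, J.-R. Chazottes, and B.~Saussol.
Pointwise dimensions for Poincar\'e recurrences associated with maps and special flows.
{\em Discrete Contin. Dyn. Syst.}, 9:263--280, 2003.

\bibitem[Ba00]{Ba00}
V.~Baladi.
{\em Positive transfer operators and decay of correlations}.
World Scientific, 2000.

\bibitem[BH24]{BH24}
T.~B\'enard and W.~He.
Multislicing and effective equidistribution for random walks on some homogeneous spaces.
arXiv:2409.03300.

\bibitem[BH25]{BH25}
T.~B\'enard and W.~He.
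Effective Brascamp--Lieb inequalities.
arXiv:2511.11091.

\bibitem[BCCT08]{BCCT08}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao.
The Brascamp--Lieb inequalities: finiteness, structure and extremals.
{\em Geom. Funct. Anal.}, 17:1343--1415, 2008.

\bibitem[CC09]{CC09}
E.~Carlen and D.~Cordero-Erausquin.
Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities.
{\em Geom. Funct. Anal.}, 19:373--405, 2009.

\bibitem[DW04]{DW04}
T.~Downarowicz and B.~Weiss.
Entropy theorems along times when $x$ visits a set.
{\em Illinois J. Math.}, 48:59--69, 2004.

\bibitem[FNW04]{FNW04}
A.~Fannjiang, S.~Nonnenmacher, and L.~Wo{\l}owski.
Dissipation time and decay of correlations.
{\em Nonlinearity}, 17:1481--1508, 2004.

\bibitem[FW03]{FW03}
A.~Fannjiang and L.~Wo{\l}owski.
Noise induced dissipation in Lebesgue-measure preserving maps on $d$-dimensional torus.
{\em J. Stat. Phys.}, 113:335--378, 2003.

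\bibitem[Fa82]{Fa82}
J.~D. Farmer.
Information dimension and the probabilistic structure of chaos.
{\em Z. Naturforsch. A}, 37:1304--1325, 1982.

\bibitem[HN75]{HN75}
G.~Harder and M.~S. Narasimhan.
On the cohomology groups of moduli spaces of vector bundles on curves.
{\em Math. Ann.}, 212:215--248, 1975.

\bibitem[KLM09]{KLM09}
M.~Kapovich, B.~Leeb, and J.~Millson.
Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity.
{\em J. Differential Geom.}, 81:297--354, 2009.

\bibitem[Li25]{Li25}
Z.~Lin.
Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups.
arXiv:2511.15696.

\bibitem[OW93]{OW93}
D.~Ornstein and B.~Weiss.
Entropy and data compression schemes.
{\em IEEE Trans. Inform. Theory}, 39:78--83, 1993.

\bibitem[Ru79]{Ru79}
D.~Ruelle.
Ergodic theory of differentiable dynamical systems.
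{\em Publ. Math. IHES}, 50:27--58, 1979.

\bibitem[STV02]{STV02}
B.~Saussol, S.~Troubetzkoy, and S.~Vaienti.
Recurrence, dimensions and Lyapunov exponents.
{\em J. Stat. Phys.}, 106:623--634, 2002.

\bibitem[STV03]{STV03}
B.~Saussol, S.~Troubetzkoy, and S.~Vaienti.
Recurrence and Lyapunov exponents.
{\em Mosc. Math. J.}, 3:189--203, 2003.

\bibitem[Sh81]{Sh81}
R.~Shaw.
Strange attractors, chaotic behavior, and information flow.
{\em Z. Naturforsch. A}, 36:80--112, 1981.

\bibitem[Sh69]{Sh69}
M.~Shub.
Endomorphisms of compact differentiable manifolds.
{\em Amer. J. Math.}, 91:175--199, 1969.

\bibitem[Si74]{Si74}
K.~Sigmund.
On dynamical systems with the specification property.
{\em Trans. Amer. Math. Soc.}, 190:285--299, 1974.

\bibitem[Ts22]{Ts22}
M.~Tsujii.
Virtually expanding dynamics.
arXiv:2203.16103.

\bibitem[Va09]{Va09}
P.~Varandas.
Entropy and Poincar\'e recurrence from a geometrical viewpoint.
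{\em Nonlinearity}, 22:2365--2375, 2009. arXiv:0809.2938.

\end{thebibliography}

\end{document}
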